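\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title[Prescribed clockwise parity modulo $m$]{Clockwise parities of circuits of given length modulo $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer and Little found a finite list of obstructions to orienting a graph
so that its even circuits receive given clockwise parities. We show that a
finite list exists, up to subdivision, for the circuits whose length is
divisible by any fixed integer $m$. In fact the lengths may range over any
finite union of infinite arithmetic progressions. For $m=2$ we also show that
the bound $4$ on the nullity of a minimal obstruction extends from graphs to
all binary matroids. There is no such bound for binary matroids when $m$ is
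not a power of $2$.
\end{abstract}

\maketitle

\section{Introduction}

Take a pentagon and join the ends of each of its edges by a new path of
length $4$. The resulting graph has six circuits of length divisible by $4$.
Can it be oriented so that just one of them is clockwise odd, that is, has an
odd number of edges pointing in the sense in which it is traversed? It cannot.
If all edges point the same way round the ring then none of the six is
clockwise odd, and reversing an edge affects an even number of them. The
difficulty disappears as soon as an edge is deleted, because no non-empty
proper subset of the six has empty symmetric difference. We prove that, for
every modulus, the minimal graphs of this sort are subdivisions of finitely
many graphs. (See Theorem~\ref{main}.)

\medskip

The question for even circuits was raised by Fischer and Little \cite{FL} in
connection with Kasteleyn's Pfaffian orientations \cite{Ka}. They showed that
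every obstruction contains an even splitting of one of nine graphs, each of
nullity (cyclomatic number) at most $4$. The published version of their paper
also treats signed graphs, and Hartmann and Little \cite{HL} solved the dual
problem for even bonds. We know of no earlier result of this kind for a
modulus greater than $2$.

\medskip

We begin with the necessary definitions. Graphs are finite and loopless but
may have parallel edges. The clockwise parity of an odd circuit depends on the
sense of traversal, so we suppose that a sense has been fixed for each circuit.

\begin{defi}
Let $L$ be a set of positive integers. An $L$-circuit is a circuit whose
length is in $L$. Given an assignment $J$ of parities to the $L$-circuits of a
graph $G$, we call a subgraph of $G$ $J$-compatible if it can be oriented so
that each of its $L$-circuits $C$ has clockwise parity $J(C)$, and
$J$-incompatible if it cannot.
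\end{defi}

Fix an orientation of $G$, and identify $J$ with the $\F$-valued function
that is $1$ on the $L$-circuits whose parity is wrong. Recording which edges
are to be reversed, we see that $G$ is $J$-compatible if and only if there is
a function $f\colon EG\to\F$ such that
\begin{equation}\label{system}
f(C):=\sum_{e\in C}f(e)=J(C)\qquad\text{for every $L$-circuit $C$.}
\end{equation}

Two examples indicate what can be expected. First let $m$ be even and let $L$
consist of its multiples. Join the ends of each edge of a circuit of length
$m+1$ by a new path of length $m$. This graph has $m+2$ $L$-circuits, and the
only linear relation among them over $\F$ involves them all. For a suitable
$J$ it is therefore minimally $J$-incompatible, and its nullity is $m+2$.

Next let $L=\{4\}$. In the $n\times n$ toroidal grid, $n\ge5$, the
$L$-circuits are the faces, and again the only relation involves them all.
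Hence minimal $J$-incompatible graphs can have arbitrarily large nullity, and
some hypothesis on $L$ is needed. Toroidal obstructions for a single even
length also appear in the work of Wang and Yu \cite{WY}.

\medskip

Our main result is the following.

\begin{theo}\label{main}
Let $m$ be a positive integer and $L$ a set of positive integers such that
$l+m\in L$ whenever $l\in L$. There is a constant $c(L)$ with the following
property. For every graph $G$ and every assignment $J$ of parities to its
$L$-circuits, $G$ is $J$-incompatible if and only if it has a $J$-incompatible
subgraph of nullity at most $c(L)$.
\end{theo}

By the first example the constant has to grow with $m$. The proof gives
neither its value nor an explicit list of obstructions, so for even circuits
in graphs the result of \cite{FL} remains the more precise. We note two
consequences. An {\it $m$-subdivision} of a graph is obtained by replacing
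edges with paths of length congruent to $1$ modulo $m$.

\begin{cor}
For each even $m$ there is a finite set $\mathcal F_m$ of graphs such that a
graph can be oriented with all circuits of length divisible by $m$ clockwise
odd if and only if it contains no $m$-subdivision of a member of
$\mathcal F_m$. The same holds, with another finite set, for clockwise even
circuits.
\end{cor}

{\it Proof.} An oriented path of odd length, like an edge, contributes
opposite parities in its two senses. Hence a graph has the required
orientation if and only if any given $m$-subdivision of it has. A minimal
graph without such an orientation is connected, has minimum degree at least
$2$ and has bounded nullity. It is therefore an $m$-subdivision of a graph of
bounded size. \qed

\begin{cor}
For $L$ as in Theorem~\ref{main}, the space of linear relations over $\F$
among the $L$-circuits of a graph is spanned by the relations that hold within
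subgraphs of nullity at most $c(L)$.
\end{cor}

{\it Proof.} Otherwise some $J$ sums to $0$ over each of these relations and
to $1$ over another relation. Then \eqref{system} is solvable in every
subgraph of nullity at most $c(L)$ but not in the whole graph. \qed

\medskip

Equation \eqref{system} defines $J$-compatibility for binary matroids as well.
This setting contains the problems of both \cite{FL} and \cite{HL}.

\begin{theo}\label{matroid}
Let $L$ be the set of positive multiples of $m$.

(1) If $m=2$, then every $J$-incompatible binary matroid has a
$J$-incompatible restriction of nullity at most $4$.

(2) If $m$ is not a power of $2$, then no constant can take the place of $4$
in this statement.
\end{theo}

The bound in (1) is attained by the first example. We leave open the case of
binary matroids with $m=4,8,16,\dots$.

\medskip

The first step towards Theorem~\ref{main} is to show that on a minimal
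$J$-incompatible graph $J$ is determined by edge weights in a fixed finite
group. Graphs of bounded branch-width are then handled by a replacement
argument of the kind used by Lagergren \cite{La}. In the presence of a large
wall we solve \eqref{system} with one edge of the wall deleted, and use this
solution as a pattern for a solution on the whole graph. The use of a wall of
weight zero goes back to Thomassen \cite{Th}. Adjusting the weight of a
circuit by paths attached to a wall is a technique from work on the
Erd\H os--P\'osa property \cite{GHKKO,HJW,TY}. Theorem~\ref{matroid}(1) is
deduced from Tutte's homotopy theorem.

\section{Linking paths to a wall}

Throughout, $\Gamma$ is a finite abelian group and $w\colon EG\to\Gamma$ is a
weighting. The weight $w(P)$ of a subgraph $P$ is the sum of the weights of
its edges, without regard to direction, and $|P|$ is its number of edges.
Disjoint means vertex disjoint.

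Let $N\subseteq VG$. An {\it $N$-path} has two distinct ends in $N$ and no
other vertex in $N$. A {\it ray} is a path, possibly trivial, whose last
vertex and no other is in $N$. A set is {\it linked} to $N$ if there are
disjoint rays from all its vertices. A {\it tripod} consists of three rays
that start at the same vertex outside $N$, its {\it centre}, and are otherwise
disjoint. An {\it $N$-bridge} is an edge with both ends in $N$, or a component
of $G-N$ together with the edges joining it to $N$. Its vertices outside $N$
form its {\it interior}.

A {\it wall} with $r$ rows and $s$ columns is a subdivision of the piece of
the hexagonal lattice with vertices $a_{ij},b_{ij}$ ($1\le i\le r$,
$1\le j\le s$) and edges $a_{ij}b_{ij}$, $b_{ij}a_{i,j+1}$, $b_{ij}a_{i+1,j}$.
These vertices are its {\it nodes}, and $\min(r,s)$ is its {\it order}. Row
$i$ is the path through $a_{i1},b_{i1},a_{i2},\dots,b_{is}$, and column $j$ is
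the path through $a_{1j},b_{1j},a_{2j},\dots,b_{rj}$. The ends of the rows are
the {\it ports}, and $W^\circ$ denotes the set of all other vertices of a wall
$W$. The wall is {\it zero} if every path in it between nodes has weight $0$.

For $1<j<s$, {\it strip} $j$ consists of column $j$ and the parts of the rows
that lead from it to column $j+1$, without their last vertices. Its {\it peg}
is $a_{2j}$. The strips are disjoint and connected. A {\it slice} is the wall
formed by two or more consecutive columns, other than the first and last, and
the parts of the rows between them. We use two observations about a slice $W'$
of $W$ and a set $Z$ of at most $r-4$ vertices.

\smallskip
(W1) The strips that avoid $Z$ lie in one component of $W-Z$. Those that also
avoid $W'$ are joined to a port of $W'$ in $W-Z-W'^\circ$.

(W2) If three consecutive strips avoid $Z$ and $W'$, then in $W-Z-W'^\circ$ no
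two other vertices separate the middle peg from the ports of $W'$.
\smallskip

For (W1) use a row that avoids $Z$. For (W2) note also that the three strips
contain three paths from the peg, otherwise disjoint, each of which meets rows
$2,\dots,r$. If $W\subseteq G$ and $|Z|$ is small compared with the order of
$W$, we write $B(Z)$ for the component of $G-Z$ that contains the strips
avoiding $Z$.

We need the following known results.

\begin{theo}\label{known}
(1) \cite{RS5,RS10} Every graph of sufficiently large branch-width contains a
wall of order $r$.

(2) \cite{Th} Every weighted wall whose order is sufficiently large in terms
of $r$ and $\Gamma$ contains a zero wall of order $r$ whose nodes are nodes of
the given wall.

(3) \cite{Wo} A weighted graph has either $k$ disjoint $N$-paths of non-zero
weight or a set of at most $50k^4$ vertices meeting all such paths.
\end{theo}

Thomassen states (2) for lengths modulo an integer. Apply his result to each
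cyclic factor of $\Gamma$ in turn, representing weights by subdivision. Each
time discard the border of the new wall, so that its nodes have degree $3$ in
the old one.

Our first lemma is a variant of \cite[Lemma 2.3]{TY}.

\begin{lem}\label{potential}
Suppose that $|N|\ge4$ and that every $N$-path has its weight in a subgroup
$\Lambda$. Let $M$ consist of $N$ and the centres of all tripods. Then every
component of $G-M$ has at most two neighbours in $M$. Moreover there is a map
$\psi\colon M\to\Gamma/\Lambda$, vanishing on $N$ and satisfying $2\psi=0$,
such that every path with ends $u,v\in M$ has its weight in $\psi(u)+\psi(v)$.
\end{lem}

{\it Proof.} By Menger's theorem a vertex is in $M$ if and only if no two
other vertices separate it from $N$. A component of $G-M$ with three
neighbours would contain a vertex joined to them by three otherwise disjoint
paths, and that vertex would be in $M$.

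Form a simple graph $G^*$ on $M$ by joining two vertices if both are in $N$ or
if they are the ends of an $M$-path. By the description of $M$ it is
$3$-connected. Give the edges within $N$ weight $0$, and every other edge the
weight modulo $\Lambda$ of a chosen $M$-path between its ends. The chosen
paths are internally disjoint, so all paths of $G^*$ with both ends in $N$
have weight $0$.

Given a circuit of $G^*$, take three disjoint paths from it to $N$. They
divide it into arcs whose weights satisfy $\alpha=\beta+\gamma$,
$\beta=\gamma+\alpha$ and $\gamma=\alpha+\beta$. On adding we find that the
circuit has weight $0$. The ends of any edge are joined by two further
internally disjoint paths, and the three resulting circuits show that twice
the weight of the edge is $0$. We may therefore define $\psi(v)$ as the weight
of any walk in $G^*$ from $N$ to $v$.

Since $G^*$ remains connected when an edge is deleted, $\psi$ is unaffected if
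we change one of the chosen paths. Thus the assertion holds for every
$M$-path, and by addition for every path with ends in $M$. \qed

\medskip

Next we need a packing lemma for linked sets. The branching in its proof is
modelled on Marx's treatment of important separators \cite{Ma}.

\begin{lem}\label{packing}
For all $k$ and $t$ there is an $h$ with the following properties.

(1) Given a family of $k$-element sets of vertices, either $t$ disjoint
members have a union that is linked to $N$, or there is a set $Z$ of at most
$h$ vertices such that no member is linked to $N$ in $G-Z$.

(2) Given $R\subseteq VG-N$, either there are $t$ disjoint tripods with
centres in $R$, or some set of at most $h$ vertices meets all such tripods.
\end{lem}

{\it Proof.} We prove (1) for directed graphs. This gives (2) as well: for
each $v\in R$ add two vertices $v',v''$ with edges directed to the neighbours
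of $v$, use the triples $\{v,v',v''\}$, and replace $v',v''$ by $v$ in $Z$.

Let $\rho(T)$ be the largest number of disjoint paths from $T$ to $N$. This is
the rank function of a matroid. We claim that for each $T$ and $j$ there is a
set $Z_j(T)$, of size bounded in terms of $\rho(T)$ and $j$, such that
$$\rho(T\cup S)\ge\rho(T)+\min(j,|S|)$$
whenever $S$ is linked to $N$ in $G-Z_j(T)$. The lemma then follows with
$Z=Z_k(T)$, where $T$ is a maximal linked union of disjoint members.

Put $Z_0(T)=\emptyset$ and let $j>0$. We may replace $T$ by its closure in the
matroid. Let $Y$ be a set of $\rho(T)$ vertices separating $T$ from $N$. Then
$T$ consists of all vertices that $Y$ separates from $N$, including those of
$Y$. Each $y\in Y-N$ has an out-neighbour $y'\notin T$, for otherwise
$Y-\{y\}$ would separate $T$ from $N$. Define
$$Z_j(T)=Y\cup\bigcup_{y\in Y-N}Z_{j-1}(T\cup\{y'\}).$$
Let $Y'$ separate $T\cup S$ from $N$. If $Y\subseteq Y'$ then
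$|Y'|\ge|Y|+|S|$, since $S$ is linked in $G-Y$. Otherwise take $y\in Y-Y'$.
Then $y\notin N$, and $Y'$ separates $y'$ from $N$. By induction
$|Y'|\ge\rho(T)+1+\min(j-1,|S|)$. This proves the claim. \qed

\medskip

The following rerouting argument is of a familiar kind; compare
\cite{GHKKO,HJW}. Given $F\subseteq VG$, a {\it system} is a collection of
paths that are disjoint outside $F$. Each is either a ray whose first vertex
and no other is in $F$, or an $N$-path that avoids $F$ and has its weight
outside a subgroup assigned to it.

\begin{lem}\label{reroute}
Let $\mathcal R$ be a family of disjoint connected subgraphs of $G-F$, each
meeting $N$. A system of $p$ paths can be replaced by one that meets at most
$3p$ members of $\mathcal R$, without changing the first vertices of the rays
or the assigned subgroups.
\end{lem}

{\it Proof.} Choose the system with as few edges outside $\bigcup\mathcal R$
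as possible, and suppose that it meets more than $3p$ members. More than $p$
of these contain no end of a path. In each of them take a shortest path from
$N$ to the system. Two of these paths, $S_1$ and $S_2$, arrive at inner
vertices $z_1$ and $z_2$ of the same path $P$. A subpath of $P$ from $z_i$ to
an end leaves a member of $\mathcal R$, and so has an edge outside
$\bigcup\mathcal R$.

If $P$ is a ray, replace its part after $z_1$ by $S_1$. Otherwise let $P$ have
ends $u,v$, with $u,z_1,z_2,v$ in this order, and put
$$P_1=P[u,z_2]\cup S_2,\quad P_2=S_1\cup P[z_1,v],\quad
P_3=S_1\cup P[z_1,z_2]\cup S_2.$$
As $w(P)=w(P_1)+w(P_2)-w(P_3)$, one of these $N$-paths can replace $P$. Both
cases contradict the choice of the system. \qed

\medskip

We apply this to attach a given set of vertices to a slice.

\begin{lem}\label{attach}
Let $X,T\subseteq VG$ be disjoint, let $k=|T|$, and let $W$ be a wall in $G$
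whose order is large in terms of $|X|$ and $k$. Suppose that $T$ meets
$B(X\cup Z)$ whenever $|Z|<k$. Then there are at most $|X|+k+3k^2$ strips,
including all that meet $X\cup T$, such that $T$ is linked to the ports of
$W'$ in $G-X-W'^\circ$ for every slice $W'$ avoiding these strips.
\end{lem}

{\it Proof.} Initially call a strip used if it meets $X\cup T$. For
$i=1,\dots,k$ proceed as follows. By the hypothesis and Menger's theorem, $T$
is linked in $G-X$ to the pegs of the unused strips. By Lemma~\ref{reroute}
there is such a linkage $\mathcal Q_i$ that meets at most $3k$ unused strips.
Declare these used.

Let $W'$ avoid the used strips, and hence all the $\mathcal Q_i$. Different
linkages end in different strips. If $|Z|<k$, then for some $i$ the set $Z$
avoids all strips in which $\mathcal Q_i$ ends, and it also avoids some path
of $\mathcal Q_i$. By (W1) it does not separate $T$ from the ports in
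$G-X-W'^\circ$. Apply Menger's theorem again. \qed

\medskip

The last lemma of this section closes up paths into one circuit.

\begin{lem}\label{close}
Suppose that $p\ge1$ disjoint paths each join two ports of a wall $W$ and
otherwise avoid $W$. If $W$ has more than $p$ columns, then these paths can be
completed to a circuit by paths in $W$.
\end{lem}

{\it Proof.} Suppose that two consecutive ends on one side of $W$ belong to
different paths. Join them along the outermost column on that side, prolong
the other ends on that side along their rows to the next column, and use
induction. If there are no such ends, then either $p=1$, or $p=2$ and each
side contains both ends of one path. In the first case use any path in $W$
between the two ends. In the second no single vertex separates the two pairs
in $W$, so they are joined by two disjoint paths. \qed

\section{Proof of Theorem~\ref{main}}

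Let maps $\varphi\colon\Gamma\to\F$ and
$\ell\colon\Gamma\to\mathbb N\cup\{\infty\}$ be given. A circuit $C$ of a
weighted graph is {\it relevant} if $|C|\ge\ell(w(C))$. A {\it solution} is a
function $f\colon EG\to\F$ with $f(C)=\varphi(w(C))$ for every relevant $C$.
We call $G$ an {\it obstruction} if it has no isolated vertex and no solution,
but $G-e$ has a solution for every edge $e$. The next lemma removes the
arbitrary assignment $J$ from the problem.

\begin{lem}\label{encode}
There are $\Gamma$, $\varphi$ and $\ell$, depending only on $L$ and $m$, such
that every minimal $J$-incompatible graph is an obstruction under some
weighting.
\end{lem}

{\it Proof.} The circuits of such a graph $G$ are not pairwise disjoint, so
some vertex is incident with three edges $e_1,e_2,e_3$. Let $f_i$ solve
\eqref{system} in $G-e_i$, put $f_i(e_i)=0$, and let $\chi_i$ be the indicator
function of $e_i$. Take $\Gamma=\mathbb Z_m\times\F^5$ and
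$w=(1,f_1,f_2,f_3,\chi_1,\chi_2)$.

For $g=(a,x_1,x_2,x_3,y_1,y_2)$ let $\ell(g)$ be the least element of $L$ in
the residue class $a$, or $\infty$ if there is none. The relevant circuits are
then the $L$-circuits. Let $\varphi(g)$ be $x_1$ if $y_1=0$, be $x_2$ if
$(y_1,y_2)=(1,0)$, and be $x_3$ otherwise. No circuit contains all three
edges, so $\varphi(w(C))=J(C)$ for every $L$-circuit $C$. \qed

\medskip

It therefore suffices to bound the nullity of the obstructions for fixed
$\Gamma,\varphi,\ell$. Suppose to the contrary that $G$ runs through a
sequence of obstructions whose nullity tends to infinity. We omit the index.
{\it Bounded} means bounded along the sequence, and {\it many} and {\it large}
refer to quantities that tend to infinity. By passing to a subsequence
finitely often, we assume that each quantity considered is either constant or
large.

Let $\ell_0\ge1$ be at least every finite value of $\ell$. We shall verify
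solutions by means of the following immediate observation.

\smallskip
$(*)$ Let $f'$ be a solution of $G-e$ and let $f\colon EG\to\F$. Suppose that
for every circuit $C$ of $G$ there is a circuit $C'$ of $G-e$ with
$w(C')=w(C)$, $f'(C')=f(C)$ and $|C'|\ge\min(|C|,\ell_0)$. Then $f$ is a
solution of $G$.
\smallskip

Consider a subgraph $K$, a list of distinct vertices of $G$, and a function
$f\colon EK\to\F$. Let $P\subseteq K$ be a circuit, or a disjoint union of
non-trivial paths with their ends on the list. The {\it record} of $P$
consists of the degrees in $P$ of the listed vertices, the pairing of the
ends, $w(P)$, $f(P)$ and $\min(|P|,\ell_0)$. Listed vertices are referred to
by position. The set of all records is the {\it profile} of $(K,f)$, and the
set of the profiles obtained as $f$ varies is the {\it type} of $K$. For lists
of a given length there are finitely many types.

\begin{lem}\label{width}
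The branch-width of $G$ is large.
\end{lem}

{\it Proof.} For $A\subseteq EG$ let $\partial A$ be the set of vertices
incident with both $A$ and $EG-A$. Recall that a branch decomposition is a
cubic tree whose leaves are the edges of $G$. Each edge of the tree displays
two complementary sets, and the width is the largest $|\partial A|$ for a
displayed set $A$. By the theorem of Geelen, Gerards and Whittle \cite{GGW}
and Menger's theorem, some decomposition of minimum width is {\it linked}: if
$A\subseteq A'$ are displayed and $|\partial D|\ge k$ for all displayed $D$
with $A\subseteq D\subseteq A'$, then there are $k$ disjoint paths from
$\partial A$ to $\partial A'$ with all their edges in $A'-A$. Suppose that its
width is bounded.

Mark the edges incident with a vertex of degree at least $3$. An obstruction
is connected and has minimum degree at least $2$, so many edges are marked.
Root the tree and descend, always into a branch with at least half of the
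remaining marked leaves. Read backwards, this gives a chain of displayed sets
in which many steps add a marked edge. Let $k$ be greatest such that some
interval of the chain has many such steps and has $|\partial A|\ge k$
throughout. Within it, an interval on which $|\partial A|>k$ has boundedly
many such steps. Hence there are many sets $A_1\subset\dots\subset A_q$ with
$|\partial A_i|=k$, any two differing by more than $2k$ marked edges, and $k$
disjoint paths from $\partial A_1$ to $\partial A_q$ in $A_q-A_1$.

Each $\partial A_i$ has exactly one vertex on each path, and we list its
vertices accordingly. Choose $i<j$ so that $A_i$ and $A_j$ have the same type
and each path has the same weight up to $\partial A_i$ as up to
$\partial A_j$. The subpaths $P_1,\dots,P_k$ between these two sets lie in
$A_j-A_i$ and have weight $0$. Some $e\in A_j-A_i$ is on none of them.
Otherwise their inner vertices would have degree $2$ in $G$, and $A_j-A_i$
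would have at most $2k$ marked edges.

Let $f'$ be a solution of $G-e$. Adding $1$ on all edges at a vertex preserves
solutions, so we may assume that $f'$ vanishes on the edges of
$P_1,\dots,P_k$. Define $f$ to agree with $f'$ outside $A_j$ and to give $A_j$
the profile of $(A_i,f')$. If a circuit $C$ has edges in $A_j$, replace
$C\cap A_j$ by a subgraph of $A_i$ with the same record, prolonged at its ends
by the appropriate paths $P_h$. The result is a circuit $C'$ as required in
$(*)$. Thus $G$ has a solution, a contradiction. \qed

\medskip

By Theorem~\ref{known}, $G$ contains a zero wall $W$ of large order. Let $N$
be its set of pegs. When vertices are deleted from $G$ they are understood to
be deleted from $N$ too.

We shall choose a subgroup $\Lambda$, a bounded set $X\subseteq VG$, a set $M$
with $N-X\subseteq M\subseteq VG-X$, and a map
$\psi\colon M\to\Gamma/\Lambda$. The vertices of $M$ are then called {\it
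joints} and the $(X\cup M)$-bridges {\it cells}. For each cell we list the
vertices of $X$ in a fixed order, followed by the joints of the cell. Its {\it
class} consists of its type for this list and the values of $\psi$ at its
joints. A {\it piece} is a connected subgraph of $G-X$ of one of three forms.

\begin{itemize}
\item A {\it handle} of kind $\Lambda'$, where $\Lambda'$ is a proper subgroup
of $\Lambda$, is an $N$-path with weight outside $\Lambda'$. Its {\it head} is
empty.
\item A tripod centred at a joint $v$ has kind $\psi(v)$ and head $v$.
\item For a cell $K$ with at least one joint, $K-X$ together with disjoint
rays from its joints is a piece with head $K-X$. Its kind is the class of $K$.
\end{itemize}

A kind is {\it abundant} if there are many disjoint pieces of that kind. Note
that a connected subgraph of $G-X$ which meets a cell, and does not lie in its
interior, contains one of its joints. In particular, disjoint rays from all
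the joints of several cells do not enter the interiors of these cells.

\begin{lem}\label{structure}
We can choose $\Lambda$, $X$, $M$ and $\psi$ so that the following hold.

(1) In $G-X$ every $N$-path has its weight in $\Lambda$, and every ray from a
joint $v$ has its weight in $\psi(v)$. Moreover $2\psi=0$.

(2) Every kind of handle is abundant, and so is the kind $\psi(v)$ of tripod
for every $v\in M-N$.

(3) Every cell has at most two joints. If it has two, its class is abundant.
\end{lem}

{\it Proof.} Let $\Lambda$ be a minimal subgroup for which some bounded set
$X_1$ meets all $N$-paths with weight outside $\Lambda$; the group $\Gamma$
has this property. Theorem~\ref{known}(3), applied to the quotients of
$\Gamma$, gives many disjoint handles of each kind. Apply
Lemma~\ref{potential} to $G-X_1$ to obtain $M_1$ and $\psi$.

By Lemma~\ref{packing}(2), for each $\kappa\in\Gamma/\Lambda$ the tripods of
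$G-X_1$ whose centre has value $\kappa$ either include many disjoint ones or
are all met by a bounded set. Add these bounded sets to $X_1$ to obtain $X_2$.
Let $M_2\subseteq M_1$ be the set given by Lemma~\ref{potential} for $G-X_2$.

Each $(X_2\cup M_2)$-bridge has at most two vertices in $M_2$. Divide those
with two into classes as above, using $X_2$ and $M_2$. For each of the
boundedly many classes apply Lemma~\ref{packing}(1) in $G-X_2$ to the
corresponding pairs of vertices. We obtain either many disjoint pieces, or a
bounded set after whose deletion none of the pairs is linked to $N$. This set
may be taken in $M_2$, since a vertex in a component of $G-X_2-M_2$ can be
replaced by the neighbours of that component in $M_2$. Add these sets to $X_2$
to obtain $X$. Let $M$ consist of the vertices of $M_2-X$ that cannot be
separated from $N$ in $G-X$ by deleting at most one other vertex.

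Now (1) is clear. A bounded set meets only boundedly many members of a family
of disjoint subgraphs. The centre of a tripod in $G-X$ is a joint, and every
$v\in M-N$ is the centre of a tripod in $G-X_2$. This gives (2).

Let $K$ be a cell with distinct joints $u$ and $v$, and take a path from $u$
to $v$ in $K$ whose inner vertices are interior to $K$. No single vertex
separates another inner vertex of this path from $N$ in $G-X$. As the inner
vertices are not joints, they are not in $M_2$. Since $X-X_2\subseteq M_2$, it
follows that $K$ is an $(X_2\cup M_2)$-bridge whose only vertices in $M_2$ are
$u$ and $v$. The pair $\{u,v\}$ is linked to $N$ in $G-X$ by Menger's theorem,
so for the class of $K$ we obtained many disjoint pieces. Many of these avoid
$X$. In each of them the two vertices of the head in $M_2$ are joints, because
each can reach $N$ along either ray. The corresponding bridges are therefore
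cells of the same class as $K$. \qed

\medskip

Cells with a single joint need not have an abundant class. In the following
lemma we cut off the exceptional ones.

\begin{lem}\label{core}
There is a bounded set $Y$ of joints such that every cell with a joint in
$B(X\cup Y)$ has an abundant class, and $Y$ meets $B(X\cup Z)$ whenever
$|Z|<|Y|$.
\end{lem}

{\it Proof.} For any set $Z$ of vertices there is a set $Z'$ of at most $|Z|$
joints such that every path of $G-X$ between joints that meets $Z$ also meets
$Z'$. Indeed, keep the joints in $Z$, replace each interior vertex of a cell
with two joints by one of them, and discard the rest.

Let $R$ be the set of joints of the cells whose class is not abundant. These
cells have at most one joint each, and they fall into boundedly many classes.
Hence there are not many disjoint rays from $R$ in $G-X$. By Menger's theorem
some bounded set $Y$ of joints satisfies $R\cap B(X\cup Y)=\emptyset$. Choose
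$Y$ as small as possible.

If $|Z|<|Y|$, then $R$ meets $B(X\cup Z')$. So a path in $G-X-Z'$ leads from
$R$ to the peg of a strip avoiding $X\cup Y\cup Z\cup Z'$. This path avoids
$Z$, and therefore lies in $B(X\cup Z)$. It meets $Y$ by the choice of $Y$.
\qed

\medskip

Put $B=B(X\cup Y)$, and call a cell {\it outer} if it has a joint in $B$. Let
$H$ be the union of the other cells and the vertices of $X\cup Y$. Then $H$
avoids $B$, whereas every vertex of an outer cell is in $B$ or in $X\cup Y$.
We now attach $Y$ and a supply of pieces to a single wall.

\begin{lem}\label{supply}
For every constant $t$ there are an edge $e\notin EH$, a solution $f'$ of
$G-e$, and a wall $U$ of large order in $G-e-VH$ that is zero for the
weighting $\omega=(w,f')$, with the following property. With the ports of $U$
in place of $N$, the graph $G-e-X-U^\circ$ contains a ray $Q_y$ from each
$y\in Y$ and $t$ pieces of each abundant kind. These rays and pieces are
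disjoint, they meet $H$ only at the first vertices of the $Q_y$, and the heads
avoid $U$. The cells used do not contain $e$. Each of the handles has its
$w$-weight in $\Lambda$, and each of the rays from a joint $v$ has its
$w$-weight in $\psi(v)$.
\end{lem}

{\it Proof.} {\it Step 1.} For each abundant kind take $q$ disjoint pieces,
where $q$ is large but its ratio to the order of $W$ tends to $0$. A head
meets at most two of the strips that avoid $X$. Apply Lemma~\ref{reroute} in
$G-X$ to each kind separately, with $F$ the vertex set of its $q$ heads and
$\mathcal R$ the strips avoiding $X\cup F$. We may thus assume that the chosen
pieces meet $O(q)$ strips in all. Choose a slice $W'$ of large order that
avoids these strips and those given by Lemma~\ref{attach} for $T=Y$. Then
$W'\subseteq B$. Let $N'$ be its set of ports and put $G'=G-X-W'^\circ$. The
set $Y$ is linked to $N'$ in $G'$.

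{\it Step 2.} We claim that each abundant kind still has many disjoint pieces
in $G'$ when $N'$ replaces $N$, their heads being among those already chosen.
By Theorem~\ref{known}(3) and Lemma~\ref{packing}, it suffices to find one
such piece in $G'-Z$ for any bounded set $Z$.

All but boundedly many of the $q$ chosen pieces avoid $Z$ and end only at pegs
to which (W2) applies for the set $X\cup Z$. Take one of them. If it has rays,
then it has at most three, and fewer vertices cannot meet them all except at
the centre of a tripod. Hence (W2) and Menger's theorem give the required rays
to $N'$ in $G'-Z$.

Suppose that it is a handle of kind $\Lambda'$. By (W2) each of its ends is
the centre of a tripod to $N'$ that lies in both $G'-Z$ and $W$. The rays of
these tripods have weight $0$. If all $N'$-paths of $G'-Z$ had their weights
in $\Lambda'$, then by Lemma~\ref{potential} so would the handle. This proves
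the claim.

{\it Step 3.} Start with disjoint rays from $Y$ to $N'$ in $G'$. They meet $H$
only in $Y$. We add the required pieces one at a time. Let $F$ consist of
$VH-X$ and the vertices of the heads added so far. A piece from Step 2 that
meets $F$ contains a vertex of $Y$ or a joint of one of these heads. So many
disjoint pieces of the next kind avoid $F$. By Lemma~\ref{reroute} the paths
already present can be rerouted to avoid one of them, and we add it.

The halves of rows starting at different ports of $W'$ can be taken disjoint,
and each meets many columns. So any two ports are linked to the pegs within
$W'$, by paths of weight $0$. Prolonging our handles and rays in this way and
using Lemma~\ref{structure}(1), we see that their weights are as asserted.

{\it Step 4.} Let $e$ be an edge of $W'$ on no row, and $f'$ a solution of
$G-e$. By Theorem~\ref{known}(2), $W'-e$ contains a wall $W^*$ of large order
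that is zero for $f'$ and whose nodes are nodes of $W'$. It is zero for
$\omega$.

Let $T$ be the bounded set of ports at which the paths of Step 3 end. If
$|Z|<|T|$, then some half row starting in $T$ avoids $Z$. It meets the union
of the rows and columns of $W'$ that avoid $Z$ and $e$. This union is
connected and contains all but boundedly many nodes of $W'$, among them the
peg of a strip of $W^*$ avoiding $Z$. Thus Lemma~\ref{attach} applies to $T$
and $W^*$ in the graph $W'-e$, with no vertices deleted. It links $T$ to the
ports of a slice $U$ of $W^*$ of large order. Prolong our paths along this
linkage. Their $w$-weights do not change, since $W'$ is zero. \qed

\medskip

Fix $t$ sufficiently large in terms of $\Gamma$, $\ell_0$ and $|X|$. From now
on ports are those of $U$, and pieces are those of Lemma~\ref{supply}. The
next lemma describes the corrections that the handles and tripods allow us to
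make.

\begin{lem}\label{correct}
There is a subgroup $\Theta$ of $\Gamma\times\F$ such that

(1) the projection of $\Theta$ to $\Gamma$ is $\Lambda$;

(2) $2x\in\Theta$ whenever the first coordinate of $x$ is in $\psi(v)$ for
some joint $v$;

(3) each element of $\Theta$ is the total $\omega$-weight of a set of disjoint
paths between ports, contained in the handles and tripods.
\end{lem}

{\it Proof.} For each kind of handle choose an $\omega$-weight shared by
$2|\Gamma|$ handles of that kind. For each abundant kind of tripod choose
$6|\Gamma|$ tripods whose rays have the same three $\omega$-weights
$\alpha,\beta,\gamma$. Let $\Theta$ be generated by the chosen weights of
handles and all the elements $\alpha+\beta$, $\alpha+\gamma$, $\beta+\gamma$.
Each generator is available $2|\Gamma|$ times on disjoint paths, whence (3).
The projection of $\Theta$ lies in $\Lambda$, as $2\psi=0$, and in no proper
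subgroup of $\Lambda$, whence (1).

For (2), take $\alpha$ from the tripods of kind $\psi(v)$, and note that
$2\alpha=(\alpha+\beta)+(\alpha+\gamma)-(\beta+\gamma)\in\Theta$. If $v\in N$,
take $\alpha=0$ instead. By (1), $x=\alpha+\theta+(0,\varepsilon)$ for some
$\theta\in\Theta$ and $\varepsilon\in\F$. Hence $2x=2\alpha+2\theta\in\Theta$.
\qed

\medskip

Our final lemma contradicts the assumption that $G$ is an obstruction, and so
completes the proof of Theorem~\ref{main}.

\begin{lem}
$G$ has a solution.
\end{lem}

{\it Proof.} For each joint $v$ choose $x_v\in\Gamma\times\F$ with first
coordinate in $\psi(v)$, taking $x_y=\omega(Q_y)$ for $y\in Y$.

Each class of outer cells is represented by $t$ pieces. Among them select as
many as possible whose cells have the same profile under $f'$ and whose
corresponding rays have the same $\omega$-weights. We call these cells the
{\it models} of the class. Their number is at least a fixed positive fraction
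of $t$.

Put $f=f'$ on $H$. Let $K$ be an outer cell. As $K$ has the same type as its
models, some $f_K\colon EK\to\F$ gives it their profile. For a joint $v$ of
$K$ let $r_{K,v}$ be the $\omega$-weight of the corresponding ray of a model.
By Lemma~\ref{correct}(1) there is an $\varepsilon_{K,v}\in\F$ with
$r_{K,v}\equiv x_v+(0,\varepsilon_{K,v})$ modulo $\Theta$. Define $f$ on $K$
by adding $\varepsilon_{K,v}$ to $f_K$ on the edges of $K$ at $v$, for each
joint $v$ of $K$.

We verify $(*)$ for a circuit $C$. If $C\subseteq H$, take $C'=C$. If $C$ lies
in an outer cell $K$, then $f(C)=f_K(C)$, and we take a circuit with the same
record in a model.

Otherwise the vertices of $X\cup M$ divide $C$ into paths, which we call
segments, each contained in a cell. Let $P$ be a segment in an outer cell $K$.
Any model contains a path with the record that $P$ has under $f_K$. Add to
this path the rays at those of its ends that are joints, and call the result
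$P^+$. Then $P^+$ has the same ends in $X$ as $P$, has no other vertex in $X$,
and satisfies $|P^+|\ge\min(|P|,\ell_0)$. By the definition of $f$,
\begin{equation}\label{segment}
\omega(P^+)\equiv(w(P),f(P))+\sum_v x_v\pmod\Theta,
\end{equation}
where $v$ runs over the ends of $P$ that are joints.

Keep the segments in $H$, and replace each outer segment $P$ by $P^+$. A joint
at which an outer segment meets a segment in $H$ is some $y\in Y$, and there
we add $Q_y$. Each joint $v$ on an outer segment now contributes $x_v$ exactly
twice. By \eqref{segment} and Lemma~\ref{correct}(2), the total
$\omega$-weight of all these paths is congruent to $(w(C),f(C))$ modulo
$\Theta$.

It remains to make the paths fit together. At most $2|X|$ segments have an end
in $X$. Group the other outer segments by class and record. The paths $P^+$
arising from one group join two ports and have equal $\omega$-weight. Discard
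them $2|\Gamma|$ at a time, as long as at least $\ell_0$ remain. This does not
change the total weight. The number of outer segments left is bounded
independently of $t$, so we can use a different model for each. We obtain a
subgraph $D$ of $G-e$ with
$$|D|\ge\min(|C|,\ell_0),\qquad \omega(D)\equiv(w(C),f(C))\pmod\Theta.$$

If no outer segment ends at a joint, then $D$ is a circuit and every
replacement preserves weight exactly. We take $C'=D$. Otherwise we have cut
$C$ at all joints on outer segments and led each loose end to a port. Thus $D$
is a non-empty union of disjoint paths between ports. By
Lemma~\ref{correct}(3) we can add further such paths to make the total
$\omega$-weight equal to $(w(C),f(C))$. The number of paths is bounded, so
Lemma~\ref{close} completes them to a circuit $C'$. As $U$ is zero for
$\omega$, this circuit is as required in $(*)$. \qed

\section{Proof of Theorem~\ref{matroid}}

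Call two distinct circuits of a matroid {\it adjacent} if they meet and their
union has nullity $2$. In a binary matroid the symmetric difference $C+C'$ of
adjacent circuits is the only other circuit in their union, and it is adjacent
to both. A set of circuits is a {\it linear subclass} if, whenever the union
of two of its members has nullity $2$, it contains all circuits in that union.
A {\it closed walk} is a sequence of circuits, consecutive ones adjacent,
whose first and last terms are equal. We use the following form of Tutte's
homotopy theorem; see \cite{BJL} for a recent account in the dual language.

\begin{theo}\cite{Tu}\label{tutte}
Every closed walk avoiding a linear subclass can be reduced to a single term
by inserting and deleting elementary closed walks. These avoid the subclass,
and the union of the circuits in each of them has nullity at most $4$.
\end{theo}

{\it Proof of Theorem~\ref{matroid}(1).} Suppose that every restriction of
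nullity at most $4$ is $J$-compatible. The even circuits form a linear
subclass. For a closed walk $C_0,\dots,C_n=C_0$ of odd circuits, consider
$\sum_iJ(C_{i-1}+C_i)$. If the walk is elementary, then $J$ agrees with a
linear function on the even circuits involved, and the sum is $0$. By
Theorem~\ref{tutte} it is $0$ for every closed walk of odd circuits. We can
therefore extend $J$ to the odd circuits so that
\begin{equation}\label{additive}
J(C)+J(C')=J(C+C')
\end{equation}
whenever $C$ and $C'$ are odd and adjacent. For any adjacent $C$ and $C'$,
either two or none of $C$, $C'$, $C+C'$ are odd. In the latter case
\eqref{additive} holds by hypothesis. So it holds for all adjacent circuits.

Fix a basis $A$, and choose $f$ to agree with $J$ on its fundamental circuits.
We show that $f(C)=J(C)$ by induction on $|C-A|$. If $|C-A|\ge2$, then
$A\cup C$ contains a circuit $C'\ne C$ that meets $C$, for example a
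fundamental one. Choose it with $C'-C$ minimal. If $C\cup C'$ had nullity
greater than $2$, it would contain a circuit $D$ with
$\emptyset\ne D-C\subsetneq C'-C$. This circuit is not contained in $C'$, so
it meets $C$, contrary to the choice of $C'$. Hence $C$ and $C'$ are adjacent.
The circuits $C'$ and $C+C'$ divide $C-A$ into two non-empty parts, and
\eqref{additive} completes the induction. \qed

\medskip

{\it Proof of Theorem~\ref{matroid}(2).} Write $m=2^ad$ with $d>1$ odd, and
let $n\ge2$. Take $\mu(x)\ge1$ elements for each non-zero $x\in\F^n$. For
$v\in\F^n$ let $C_v$ be the set of the elements with $x\cdot v=1$. These sets
form the cycle space of a binary matroid of nullity $n$. The sets $C_v$ with
$v\ne0$ are pairwise incomparable, so they are its circuits.

The vector of their sizes is $Q\mu$, where $Q$ is the $0$--$1$ matrix
$(x\cdot v)$ indexed by the non-zero vectors. Over the integers $QQ^{\mathsf
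T}$ has entries $2^{n-1}$ on the diagonal and $2^{n-2}$ elsewhere. Its
determinant is a power of $2$, so $Q$ is invertible modulo $d$. Let $S$
consist of the $n$ unit vectors and their sum. We can choose all $\mu(x)$
divisible by $2^a$, in such a way that $|C_v|$ is congruent modulo $d$ to $0$
for $v\in S$ and to $1$ for all other $v\ne0$.

The $L$-circuits are now the $C_v$ with $v\in S$, and the only relation among
them involves them all. Let $J$ be $1$ on exactly one of them. The matroid is
$J$-incompatible. Every $J$-incompatible restriction contains all $n+1$ of
these circuits, and so has nullity $n$. \qed

\begin{thebibliography}{99}

\bibitem{BJL} M. Baker, T. Jin and O. Lorscheid, A modern perspective on
Tutte's homotopy theorem, arXiv:2601.02582.

\bibitem{FL} I. Fischer and C.H.C. Little, Even circuits of prescribed
clockwise parity, {\it Electron. J. Combin.} {\bf 10} (2003), R45;
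arXiv:math/0203281.

\bibitem{GGW} J.F. Geelen, A.M.H. Gerards and G. Whittle, Branch-width and
well-quasi-ordering in matroids and graphs, {\it J. Combin. Theory Ser. B}
{\bf 84} (2002), 270--290.

\bibitem{GHKKO} J.P. Gollin, K. Hendrey, K. Kawarabayashi, O. Kwon and S. Oum,
A unified half-integral Erd\H os--P\'osa theorem for cycles in graphs labelled
by multiple abelian groups, arXiv:2102.01986.

\bibitem{HL} S. Hartmann and C.H.C. Little, Even bonds of prescribed directed
parity, {\it Electron. J. Combin.} {\bf 12} (2005), R64.

\bibitem{HJW} T. Huynh, F. Joos and P. Wollan, A unified Erd\H os--P\'osa
theorem for constrained cycles, arXiv:1605.07082.

\bibitem{Ka} P.W. Kasteleyn, Graph theory and crystal physics, in {\it Graph
Theory and Theoretical Physics}, Academic Press, 1967, 43--110.

\bibitem{La} J. Lagergren, Upper bounds on the size of obstructions and
intertwines, {\it J. Combin. Theory Ser. B} {\bf 73} (1998), 7--40.

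\bibitem{Ma} D. Marx, Parameterized graph separation problems, {\it Theoret.
Comput. Sci.} {\bf 351} (2006), 394--406.

\bibitem{RS5} N. Robertson and P.D. Seymour, Graph minors. V. Excluding a
planar graph, {\it J. Combin. Theory Ser. B} {\bf 41} (1986), 92--114.

\bibitem{RS10} N. Robertson and P.D. Seymour, Graph minors. X. Obstructions to
tree-decomposition, {\it J. Combin. Theory Ser. B} {\bf 52} (1991), 153--190.

\bibitem{TY} R. Thomas and Y. Yoo, Packing cycles in undirected group-labelled
graphs, arXiv:2009.11266.

\bibitem{Th} C. Thomassen, On the presence of disjoint subgraphs of a
specified type, {\it J. Graph Theory} {\bf 12} (1988), 101--111.

\bibitem{Tu} W.T. Tutte, A homotopy theorem for matroids, I, {\it Trans. Amer.
Math. Soc.} {\bf 88} (1958), 144--160.

\bibitem{WY} L. Wang and X. Yu, Balanced even cycles in signed graphs: Tur\'an
bounds, double covers, and parity obstructions, arXiv:2609.10975.

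\bibitem{Wo} P. Wollan, Packing non-zero $A$-paths in an undirected model of
group labeled graphs, {\it J. Combin. Theory Ser. B} {\bf 100} (2010),
141--150.

\end{thebibliography}

\end{document}
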